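\documentclass{article}
\usepackage{amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\noindent
{\LARGE \textbf{Surface group representations in $\PU(p,q)$ and triples
of maximal rank}\par}

\vspace{5mm}
\noindent
{\bfseries (Claude. Autonomous unpublished manuscript)}

\noindent\hrulefill

\noindent
\textbf{Abstract.} We give a short proof that the reductive
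representations of a closed surface group in $\PU(p,q)$ with a given
topological invariant form a non-empty connected moduli space whenever
the Milnor--Wood inequality holds. The theorem was announced by Bradlow,
Garc\'{\i}a-Prada and Gothen, who completed its proof with Heinloth by
wall-crossing for holomorphic triples. Here the stability parameter
stays fixed. An explicit deformation, linear in its parameter, raises
the rank of the map in a semistable triple, and any two triples of
maximal rank lie in one irreducible family. A second linear deformation
deals with the local minima of Hitchin's function, smooth or singular.

\vspace{5mm}
\noindent
{\bfseries\itshape\large Repr\'esentations des groupes de surfaces dans
$\PU(p,q)$ et triplets de rang maximal\par}

\vspace{2mm}
\noindent
\textbf{\itshape R\'esum\'e.} Nous donnons une preuve courte du fait que
les repr\'esentations r\'eductives d'un groupe de surface dans
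$\PU(p,q)$, d'invariant topologique fix\'e, forment un espace de modules
connexe et non vide d\`es que l'in\'egalit\'e de Milnor--Wood est
satisfaite. Le param\`etre de stabilit\'e reste fixe tout au long de la
preuve.

\noindent\hrulefill

\vspace{5mm}
\noindent
{\bfseries\itshape\large Version fran\c{c}aise abr\'eg\'ee}
\vspace{2mm}

Chaque composante de l'espace des modules des $\U(p,q)$-fibr\'es de
Higgs contient un minimum de la fonction de Hitchin. En d\'eformant la
structure holomorphe dans le centralisateur du champ de Higgs, on
retrouve qu'un tel minimum provient d'un triplet
$\phi\colon E_2\to E_1$. Si $\phi$ n'est pas de rang maximal, la
semi-stabilit\'e et le th\'eor\`eme de Riemann--Roch fournissent un
morphisme non nul de son noyau vers son conoyau modulo torsion. La
formule \eqref{eq:raise} permet alors d'augmenter le rang. Deux triplets
de rang maximal \'etant reli\'es par une famille de modifications de
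Hecke, la connexit\'e en r\'esulte. L'existence s'obtient \`a l'aide
d'une courbe spectrale.

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\subsubsection*{1. Introduction}

Fix a closed oriented surface $X$ of genus $g\geq2$ and integers
$p,q\geq1$. We are concerned with the space
\[
  \cM_{\PU(p,q)}=\Hom^+(\pi_1X,\PU(p,q))/\PU(p,q)
\]
of conjugacy classes of reductive representations. The count of
components for non-compact real groups goes back to Goldman \cite{Gol}
and Hitchin \cite{H87,H92}. Particular indefinite unitary groups were
treated by Gothen \cite{Got}, Xia \cite{Xia}, and Markman and Xia
\cite{MX}.

The bundle defined by a representation lifts topologically to
$\U(p,q)$, and so gives complex vector bundles $V$ and $W$ of ranks $p$
and $q$. Changing the lift tensors both by the same line bundle. Their
degrees $(d_V,d_W)$, taken modulo $\mathbf Z\cdot(p,q)$, are a locally
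constant invariant. Write $\cM(d_V,d_W)$ for the open and closed subset
on which this invariant is the class of $(d_V,d_W)$. By Domic and Toledo
\cite{DT} it is empty unless
\begin{equation}\label{eq:MW}
  \frac{|qd_V-pd_W|}{p+q}\leq\min\{p,q\}(g-1).
\end{equation}

\begin{theorem}\label{thm:main}
If the integers $d_V,d_W$ satisfy \eqref{eq:MW}, then $\cM(d_V,d_W)$ is
non-empty and connected. It is therefore a connected component of
$\cM_{\PU(p,q)}$.
\end{theorem}

Bradlow, Garc\'{\i}a-Prada and Gothen announced this in \cite{BGG01}.
Their papers \cite{BGG03,BGG04} prove non-emptiness, and prove
connectedness under a coprimality hypothesis or for the closure of the
stable locus. The full statement, left as a conjecture in \cite{BGG03},
was obtained with Heinloth in \cite{BGGH}. That is the only complete
proof we know of. It finds the minima of Hitchin's function from the
Hessian and a vanishing criterion for hypercohomology. It then follows
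the moduli of triples across the walls between an extreme value of the
stability parameter and $2g-2$, estimating codimensions at each wall. A
further induction on Harder--Narasimhan strata is needed when $2g-2$ is
itself a wall.

We keep Hitchin's function and the reduction to triples of
\cite{Got,BGG01}. The main simplification is that a single formula,
\eqref{eq:raise}, takes the place of the wall-crossing, the codimension
estimates and the final induction. It applies directly to semistable
triples, so coprimality plays no role. We also reprove the result on
minima with no Hessian or hypercohomology. Non-emptiness comes from a
short form of the spectral construction of Schaposnik \cite{Scha} and of
Fr\"uh and Pe\'on-Nieto \cite{FP}. From the theory of moduli we assume
only the general facts (A)--(C) below, on which the earlier proof also
rests.

\subsubsection*{2. Proof of Theorem \ref{thm:main}}

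Choose a complex structure on $X$, with canonical bundle $K$, and write
$\mu=\deg/\rk$. A \emph{$\U(p,q)$-Higgs bundle} is a pair
\[
  E=V\oplus W,\qquad
  \Phi=\begin{pmatrix}0&b\\c&0\end{pmatrix}\colon E\to E\otimes K,
\]
with $V,W$ holomorphic bundles of ranks $p,q$ and $\Phi$ holomorphic.
Morphisms are block diagonal holomorphic maps commuting with the Higgs
fields. Subobjects are $\Phi$-invariant subbundles $V'\oplus W'$, where
$V'$ or $W'$ may be zero. The pair is \emph{semistable} if every
non-zero proper subobject has slope at most $\mu(E)$, \emph{stable} if
these inequalities are strict, and \emph{polystable} if it is a sum of
stable objects of equal slope. Let $\cH=\cH(d_V,d_W)$ be the moduli
space of polystable objects of degrees $d_V,d_W$, with its analytic
topology. We use the following facts.

\begin{itemize}
\item[(A)] \emph{Moduli} \cite{NS,Nit,S94,BG,Schm}. Semistable objects
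of a given slope form an abelian category of finite length. Its simple
objects are the stable ones, and their endomorphisms are scalars. The
moduli space is quasi-projective. In a holomorphic family, semistability
holds on the complement of a closed analytic subset, and there the sum
of the Jordan--H\"older factors defines a holomorphic map to the moduli
space. The same holds for vector bundles and for the triples defined
below. Semistable vector bundles exist in every rank and degree.

\item[(B)] \emph{Non-abelian Hodge theory}
\cite{H87,H92,Don,Cor,S88,S92,S94}. A polystable $\U(p,q)$-Higgs bundle
has a metric solving Hitchin's equations. In particular $(E,\Phi)$ and
$(\End E,\ad\Phi)$ are polystable as ordinary Higgs bundles. Holonomy
defines a continuous surjection $\cH\to\cM(d_V,d_W)$.

\item[(C)] \emph{Hitchin's function} \cite{H87,H92}. The function
$f(E,\Phi)=\|\Phi\|^2_{L^2}$, computed in that metric, is continuous and
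proper on $\cH$ and additive under direct sums. On the K\"ahler moduli
space of stable ordinary Higgs bundles, its gradient is a positive
multiple of the vector field generating $\Phi\mapsto e^t\Phi$. (This is
the moment map property of $f$.)
\end{itemize}

Recall also that on a curve any family of $\dbar$-operators depending
holomorphically on a parameter defines a holomorphic family of bundles.

The vector field in (C) vanishes exactly where the variation $(0,\Phi)$
of $(\dbar,\Phi)$ is an infinitesimal gauge transformation, that is,
where $\Phi=[\psi,\Phi]$ for a holomorphic endomorphism $\psi$. Apply
this to each stable summand of the ordinary Higgs bundle underlying a
point of $\cH$, and note that the equation persists when $\psi$ is
replaced by its block diagonal part. We find that at each point of $\cH$
either
\begin{itemize}
\item[(i)] $r\mapsto f(E,r\Phi)$ is strictly increasing for $r>0$, or
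\item[(ii)] $[\psi,\Phi]=\Phi$ for some $\psi\in H^0(\End V\oplus\End W)$,
and then $r^\psi$ is an isomorphism $(E,\Phi)\cong(E,r\Phi)$ for all
$r>0$.
\end{itemize}

\begin{lemma}\label{lem:min}
At a local minimum of $f$ on $\cH$, either $b=0$ or $c=0$.
\end{lemma}

\begin{proof}
For polystable $(E,\Phi)$, let $Z\subset\End V\oplus\End W$ be the
kernel sheaf of $\ad\Phi$. It is a subbundle, closed under composition,
and $H^0(Z)$ is the endomorphism algebra of $(E,\Phi)$. A smooth block
diagonal endomorphism commuting with $\Phi$ takes values in $Z$ off a
finite set, and hence everywhere. A non-zero subbundle $Z'\subset Z$ is
$\ad\Phi$-invariant, so $\deg Z'\leq0$ by (B). Riemann--Roch gives
\begin{equation}\label{eq:H1}
  h^1(Z')\geq(g-1)\rk Z'>0.
\end{equation}

\emph{Step 1: a way to decrease $f$.} Suppose that
$E=F_1\oplus\dots\oplus F_m$, where each $F_i$ is the sum of a subbundle
of $V$ and one of $W$, and $\Phi(F_i)\subset F_{i+1}\otimes K$ with
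$F_{m+1}=0$. Then $Z=\bigoplus Z_k$, where $Z_k$ maps each $F_i$ to
$F_{i+k}$. We claim that $(E,\Phi)$ is not a local minimum if there are
$k>0$ and $\xi\in H^1(Z_k)$ such that
\begin{equation}\label{eq:xi}
  \xi h\neq0\text{ in }H^1(Z)\quad\text{for every non-zero }h\in H^0(Z).
\end{equation}

Represent $\xi$ by $\eta\in\Omega^{0,1}(Z_k)$. As $\eta$ commutes with
$\Phi$, the pairs $E^t=(\dbar+t\eta,\Phi)$ are $\U(p,q)$-Higgs bundles,
semistable for small $t$. The gauge transformation equal to $r^{-i}$ on
$F_i$ gives
\[
  (\dbar+\eta,\;r\Phi)\cong(\dbar+r^{-k}\eta,\;\Phi).
\]
Scaling the Higgs field does not change the subobjects. Hence $E^1$ is
semistable, and the sum $(\tilde E,\tilde\Phi)$ of its Jordan--H\"older
factors satisfies $(\tilde E,r\tilde\Phi)\to(E,\Phi)$ in $\cH$ as
$r\to\infty$. If (i) holds at $(\tilde E,\tilde\Phi)$, the claim
follows.

If (ii) holds there, then $(\tilde E,\tilde\Phi)\cong(E,\Phi)$. The
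first term of a Jordan--H\"older filtration of $E^1$ is then a summand
of $E^0$, so there is a non-zero morphism $h\colon E^0\to E^1$. This is
a smooth section $h=\sum h_i$ of $\bigoplus Z_i$ with
$\dbar h+\eta h=0$. For the least $j$ with $h_j\neq0$ we get
\[
  \dbar h_j=0,\qquad \eta h_j=-\dbar h_{j+k},
\]
contrary to \eqref{eq:xi}. This proves the claim.

\emph{Step 2: stable minima.} A local minimum satisfies (ii). The
eigenvalues of $\psi$ are constant, and its generalized eigenbundles
satisfy $\Phi(V_\lambda)\subset W_{\lambda+1}\otimes K$ and
$\Phi(W_\lambda)\subset V_{\lambda+1}\otimes K$. So $E$ is a direct sum
of chains. If $E$ is stable there is a single chain $F_1,\dots,F_m$,
whose terms lie alternately in $V$ and $W$ and whose maps
$F_i\to F_{i+1}\otimes K$, $i<m$, are non-zero.

Suppose $m\geq3$. If $m$ is odd, then $Z_{m-1}=\Hom(F_1,F_m)\neq0$. If
$m$ is even, take a local section $w$ of
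$\Hom(F_2,F_{m-1})\otimes K^{-1}$ with $w\Phi\neq0$. Then $\Phi w+w\Phi$
is block diagonal and non-zero on $F_1$, and
\[
  [\Phi,\Phi w+w\Phi]=\Phi^2w-w\Phi^2=0,
\]
because both terms run off the ends of the chain. Thus $Z_{m-2}\neq0$.
In either case \eqref{eq:H1} gives a non-zero $\xi\in H^1(Z_k)$ with
$k>0$, and \eqref{eq:xi} holds since $H^0(Z)=\C$. By Step 1, a stable
local minimum therefore has $m\leq2$, so $b=0$ or $c=0$.

\emph{Step 3: arbitrary minima.} As $f$ is additive, each direct summand
of a local minimum is a local minimum in its own moduli space. By Step 2
it remains to exclude a sum $E'\oplus E''$ of two stable objects with
$b'\neq0=c'$ and $c''\neq0=b''$. Put $F_1=W'\oplus V''$ and
$F_2=V'\oplus W''$. Then
\[
  Z_1=\Hom(W',W'')\oplus\Hom(V'',V'),
\]
and by \eqref{eq:H1} there is a class $\xi=(\xi',\xi'')\in H^1(Z_1)$
with both components non-zero. Since $E'\not\cong E''$, every
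$h\in H^0(Z)$ acts on them by scalars $h',h''$, and
$\xi h=(h'\xi',h''\xi'')$. So \eqref{eq:xi} holds and Step 1 applies.
\end{proof}

\begin{remark}
Lemma \ref{lem:min} is due to Bradlow, Garc\'{\i}a-Prada and Gothen
\cite{BGG01,BGG03}, as is the idea of applying the semistability of
$\End E$ in the top weights. The eigenbundle decomposition is Simpson's
\cite{S92}, and explicit deformations are the usual tool at singular
points \cite{H92,BGG03}. What shortens the argument is that deforming
$\dbar$ inside $Z$, with $\Phi$ unchanged, suffices in every case.
\end{remark}

Let $\cN\subset\cH$ be the locus where $b=0$ or $c=0$. We describe it by
means of the \emph{holomorphic triples} of \cite{BG}. Such a triple
$T=(E_1,E_2,\phi)$ is a map of vector bundles $\phi\colon E_2\to E_1$.
Its \emph{type} is $(n_1,n_2,d_1,d_2)$, where $n_i=\rk E_i$ and
$d_i=\deg E_i$. For real $\alpha$, the notions of $\alpha$-stability,
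semistability and polystability are defined as above, using subtriples
and the slope
\[
  \mu_\alpha(T)=\frac{d_1+d_2+\alpha n_2}{n_1+n_2}.
\]
The $\alpha$-polystable triples of a given type have a moduli space
$\cM_\alpha=\cM_\alpha(n_1,n_2,d_1,d_2)$. The following observation
comes from \cite{Got,BGG01}.

\begin{lemma}\label{lem:triples}
If $d_V/p\leq d_W/q$, then $\cN$ is a continuous image of
$\cM_{2g-2}(p,q,d_V+p(2g-2),d_W)$.
\end{lemma}

\begin{proof}
If $b=0$, then $W$ is a subobject with $\mu(W)\geq\mu(E)$. By
polystability it has an invariant complement, necessarily $V$, so $c=0$.
Hence $\cN$ is the locus $c=0$. Objects with $c=0$ correspond to triples
$T=(V\otimes K,W,b)$, compatibly with families and subobjects. Since
$\mu_{2g-2}(T)=\mu(E)+2g-2$, the stability conditions agree.
\end{proof}

The central step is the next theorem. For $\alpha\geq2g-2$ it is proved
by wall-crossing in \cite{BGG04,BGGH}. We have not found the wider range
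$\alpha>g-1$ in the literature.

\begin{theorem}\label{thm:triples}
For $\alpha>g-1$, the space $\cM_\alpha(n_1,n_2,d_1,d_2)$ is irreducible
or empty.
\end{theorem}

\begin{proof}
The dual triple $T^*=(E_2^*,E_1^*,\phi^*)$ has
$\mu_\alpha(T^*)=\alpha-\mu_\alpha(T)$. Duality thus preserves the
stability conditions, and we may assume $n_1\geq n_2$. Call a triple
\emph{injective} if $\phi$ is injective as a map of sheaves.

\emph{Step 1: the points defined by injective $\alpha$-semistable
triples are dense in $\cM_\alpha$.} Let $T$ be $\alpha$-semistable and
not injective. Put $N=\ker\phi$ and $M=E_2/N$, let $I\subset E_1$ be the
saturation of the image of $\phi$, and put $Q=E_1/I$. Both $N$ and $Q$
are non-zero vector bundles. Since $(0,N,0)$ is a subtriple of $T$ and
$(Q,0,0)$ is a quotient,
\[
  \mu(N)+\alpha\leq\mu_\alpha(T)\leq\mu(Q).
\]
So $\Hom(N,Q)$ has slope greater than $g-1$, and Riemann--Roch gives a
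non-zero holomorphic map $s\colon N\to Q$.

The induced map $\varphi\colon M\to I$ is invertible off a finite set
$\Sigma$. (If $\phi=0$, then $M=I=0$ and the blocks involving them below
are absent.) With a partition of unity, choose smooth splittings
$E_1=I\oplus Q$ and $E_2=M\oplus N$ which are holomorphic near $\Sigma$.
Then
\[
  \dbar_{E_1}=\begin{pmatrix}\dbar_I&\gamma\\0&\dbar_Q\end{pmatrix},\quad
  \dbar_{E_2}=\begin{pmatrix}\dbar_M&0\\\beta&\dbar_N\end{pmatrix},\quad
  \phi=\begin{pmatrix}\varphi&0\\0&0\end{pmatrix},
\]
where $\beta$ and $\gamma$ vanish near $\Sigma$. The forms
$\beta\varphi^{-1}$ and $\varphi^{-1}\gamma$ are therefore smooth on all
of $X$. For $t\in\C$ set
\begin{equation}\label{eq:raise}
  \dbar_{1,t}=\begin{pmatrix}\dbar_I&\gamma\\
     ts\beta\varphi^{-1}&\dbar_Q\end{pmatrix},\quad
  \dbar_{2,t}=\begin{pmatrix}\dbar_M&t\varphi^{-1}\gamma s\\
     \beta&\dbar_N\end{pmatrix},\quad
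  \phi_t=\begin{pmatrix}\varphi&0\\0&ts\end{pmatrix}.
\end{equation}
Because $\varphi$ and $s$ are holomorphic,
\[
  \dbar_{1,t}\circ\phi_t
  =\begin{pmatrix}\dbar_I\circ\varphi&t\gamma s\\
      ts\beta&t\,\dbar_Q\circ s\end{pmatrix}
  =\begin{pmatrix}\varphi\circ\dbar_M&t\gamma s\\
      ts\beta&t\,s\circ\dbar_N\end{pmatrix}
  =\phi_t\circ\dbar_{2,t}.
\]
Thus \eqref{eq:raise} is a holomorphic family of triples through $T$.
For small $t\neq0$ its members are $\alpha$-semistable, and the generic
rank of $\phi_t$ exceeds that of $\phi$. Step 1 follows by descending
induction on this rank.

\emph{Step 2: any two injective triples $T,T'$ of the same type lie in a
holomorphic family over a connected complex manifold.} Choose a line
bundle $L$ such that $E_1\otimes L$ and $E_1'\otimes L$ are globally
generated, and put $A=(L^{-1})^{\oplus(n_1-n_2)}$. By choosing sections
which span a complement to the image in one general fibre, extend $\phi$
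and $\phi'$ to injections $E_2\oplus A\to E_1$ and
$E_2'\oplus A\to E_1'$. Dually,
\[
  E_1^*\subset(E_2\oplus A)^*\quad\text{and}\quad
  (E_1')^*\subset(E_2'\oplus A)^*
\]
are subsheaves of the same colength $\ell=d_1-d_2-\deg A$.

Identify $E_2$ and $E_2'$ as smooth bundles and join their
$\dbar$-operators by a complex line. This gives a family $\mathcal E$
over $S_0=\C$ containing both. Put $\mathcal G_0=(\mathcal E\oplus A)^*$.
Given a bundle $\mathcal G_j$ on $X\times S_j$, let
$S_{j+1}\to X\times S_j$ be the projective bundle of hyperplanes in its
fibres. Let $\mathcal G_{j+1}$ be the family of Hecke modifications whose
member at $(x,y,H)\in S_{j+1}$ consists of the sections of
$\mathcal G_j|_{X\times\{y\}}$ with value at $x$ in $H$. It is a vector
bundle on $X\times S_{j+1}$, being the kernel of a surjection from the
pullback of $\mathcal G_j$ onto a line bundle on the graph of
$S_{j+1}\to X$, which is a smooth divisor.

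The manifold $S_\ell$ is connected. Every subsheaf of colength $\ell$ of
a member of $\mathcal G_0$ occurs in $\mathcal G_\ell$, as one sees from
a composition series of the quotient. Hence the family of triples
$\mathcal E\to\mathcal E\oplus A\to\mathcal G_\ell^*$ over $S_\ell$
contains $T$ and $T'$.

\emph{Step 3.} Suppose that $\cM_\alpha$ has two distinct irreducible
components. By Step 1, each has a point which lies on no other component
and is defined by an injective $\alpha$-semistable triple. Join these two
triples as in Step 2. The semistable locus in $S_\ell$ is the complement
of a proper analytic subset, so it is a connected complex manifold. Its
image in $\cM_\alpha$ therefore lies in one irreducible component, a
contradiction.
\end{proof}

\begin{remark}
Step 1 is akin to the maximal rank theorem for maps between general
bundles of Russo and Teixidor i Bigas \cite{RT}; see also
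\cite[Appendix]{Hof}. Step 2 is an elementary form of the known
irreducibility of the stack of short exact sequences of sheaves on a
curve \cite[Appendix]{Hof}.
\end{remark}

We turn to existence. The Higgs bundles used below are among those of
\cite{Scha} when $p=q$. When $p>q$ they are of the kind used in
\cite{FP} to construct stable objects. We need only semistability, which
can be checked directly.

\begin{proposition}\label{prop:exist}
If \eqref{eq:MW} holds, then $\cH(d_V,d_W)$ is non-empty.
\end{proposition}

\begin{proof}
By symmetry assume $p\geq q$. Put $\mu_0=(d_V+d_W)/(p+q)$ and
$\tau=d_V-p\mu_0$. Then \eqref{eq:MW} reads $|\tau|\leq q(g-1)$, and
$d_V-d_W=(p-q)\mu_0+2\tau$. So the integers
$e_\pm=d_V-d_W\pm2q(g-1)$ satisfy
\begin{equation}\label{eq:e}
  e_-\leq(p-q)\mu_0\leq e_+.
\end{equation}

By Bertini's theorem there is $\sigma\in H^0(K^{2q})$ with reduced zero
divisor $D$, of degree $4q(g-1)=e_+-e_-$. As in \cite{BNR}, consider the
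smooth $q$-sheeted cover $\lambda^q=\sigma$ of $X$ in the total space of
$K^2$. Let $W$ be the direct image of a line bundle on this cover, with
its degree chosen so that $\deg W=d_W$. Multiplication by $\lambda$ gives
\[
  \theta\colon W\otimes K^{-1}\to W\otimes K
\]
with characteristic polynomial $\lambda^q-\sigma$. By Eisenstein's
criterion at a point of $D$, this polynomial is irreducible over the
function field of $X$. Hence $0$ and $W$ are the only $\theta$-invariant
subbundles. Since $\det\theta=\pm\sigma$, the map $\theta$ is injective
with cokernel $\cO_D$.

If $p=q$, then \eqref{eq:e} says that
$\deg(W\otimes K^{-1})\leq d_V\leq\deg(W\otimes K)$. Take for $V$ a sheaf
of degree $d_V$ between the image of $\theta$ and $W\otimes K$. Let
$b=\theta$ and let $c$ be the inclusion. In a subobject $V'\oplus W'$
the bundle $W'$ is $\theta$-invariant, and $\rk V'=\rk W'$ because $b$
and $c$ are injective. So there is no non-zero proper subobject, and $E$
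is stable.

Let $p>q$. We first find an exact sequence
\[
  0\to N\to Q\to\cO_D\to0
\]
with $N$ and $Q$ semistable bundles of rank $p-q$ and degrees $e_-$ and
$e_+$. There is such a sequence with $Q$ semistable. There is also one
with $N$ semistable: start from $N$ and allow a simple pole in one
direction at each point of $D$. Identify the two middle terms as smooth
bundles, matching the linear forms on the fibres over $D$, and join their
$\dbar$-operators by a complex line. By (A), both $N$ and $Q$ are
semistable at a general point of this line.

Let $V\subset(W\otimes K)\oplus Q$ be the sheaf of pairs with the same
image in $\cO_D$. Put $b=(\theta,0)$ and let $c$ be the first
projection. Then $cb=\theta$ and $\ker c=N$, and the exact sequence
\[
  0\to W\otimes K^{-1}\xrightarrow{\;b\;}V\to Q\to0
\]
shows that $V$ has rank $p$ and degree $d_W-2q(g-1)+e_+=d_V$. In a
non-zero proper subobject $E'=V'\oplus W'$ we again have $W'=0$ or
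$W'=W$. In the first case $E'\subset N$, so
$\mu(E')\leq\mu(N)\leq\mu_0$ by \eqref{eq:e}. In the second case $E/E'$
is a quotient of $Q$, so $\mu(E/E')\geq\mu(Q)\geq\mu_0$. Thus $E$ is
semistable and defines a point of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $\cH$ is non-empty by Proposition \ref{prop:exist}. Since $f$
is proper and non-negative, each connected component of $\cH$ contains a
local minimum, and so meets $\cN$ by Lemma \ref{lem:min}. Exchanging $V$
and $W$ if necessary, we may apply Lemma \ref{lem:triples}. As
$2g-2>g-1$, Theorem \ref{thm:triples} shows that $\cN$ is connected.
Hence $\cH$ is connected, and by (B) so is $\cM(d_V,d_W)$.
\end{proof}

\begin{remark}
The second main theorem of \cite{BGG01} also asserts non-emptiness of
$\cM_\alpha$ for $\alpha\geq2g-2$. For $n_1>n_2$ this must be read with
the necessary bound
$\alpha\leq\alpha_M=\frac{2n_1}{n_1-n_2}(d_1/n_1-d_2/n_2)$ given there.
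It follows quickly from the above. Take a type as in Lemma
\ref{lem:triples} satisfying \eqref{eq:MW}, and dualize if $n_1<n_2$.
Since $\cN$ is non-empty, Step 1 in the proof of Theorem
\ref{thm:triples} gives an injective $(2g-2)$-semistable triple. If
$n_1=n_2$, it stays semistable for all larger $\alpha$, because its
subtriples have $\rk E_2'\leq\rk E_1'$. If $n_1>n_2$, the inclusion
$E_2\to E_2\oplus Q$, with $E_2$ and $Q$ semistable of the appropriate
ranks and degrees, is a sum of two $\alpha_M$-semistable triples of equal
$\alpha_M$-slope. Step 2 of that proof and (A) then give a triple which
is semistable for both $2g-2$ and $\alpha_M$. It is semistable for all
values between them, since $\mu_\alpha$ is affine in $\alpha$.
\end{remark}

\end{document}
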